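\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\reg}{reg}

\title[Induced paths and regularity 3]{Longest induced paths and regularity 3 in bipartite edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fern\'andez-Ramos and Gimenez characterized the bipartite graphs whose edge ideal has regularity 3. When the regularity is larger, they showed that the first syzygies below the second row of the Betti diagram are counted by the shortest induced cycles of length at least 6 in the bipartite complement. We give a short proof of both results, over any field, from Hochster's Formula and elementary simplicial homology. The required cycle is obtained by adding one vertex to an initial segment of a longest induced path. Neither Fr\"oberg's theorem nor any structure theorem for chordal or chordal bipartite graphs is used.
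\end{abstract}

\maketitle

\section*{Introduction}

The edge ideal $I(G)$ of a finite simple graph $G$, introduced in \cite{Vi}, is generated by the products of pairs of adjacent vertices. A basic problem is to read the shape of its minimal graded free resolution from the graph. The model for such results is Fr\"oberg's theorem \cite{Fr}: $I(G)$ has regularity 2 exactly when the complement $G^c$ has no induced cycle of length at least 4. When there are such cycles, the shortest ones locate the first nonlinear syzygies \cite{EGHP} and count them \cite{FG09}.

\smallskip
For bipartite graphs, Fern\'andez-Ramos and Gimenez \cite{FG} found the same pattern one row lower in the Betti diagram. The regularity of $I(G)$ is at most 3 exactly when the bipartite complement $G^{bc}$ has no induced cycle of length at least 6. Otherwise, the shortest of these cycles locate and count the first syzygies below the second row. Their proof passes to an auxiliary complex on one side of the bipartition by a theorem of Dalili and Kummini \cite{DK}, reduces to the case where this complex is flag, and applies the main result of \cite{FG09} to it.

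\smallskip
The shortest proof of the characterization that we know of is due to Blekherman and Jung \cite[Theorem~5.2]{BJ}. They delete the edges of $G^{bc}$ one at a time, and control the regularity by means of a decomposition inequality and Fr\"oberg's theorem. The edges to delete are supplied by the theorem of Golumbic and Goss \cite{GG} on bisimplicial edges in chordal bipartite graphs. The statement on Betti numbers is not part of their result.

\smallskip
The purpose of this note is to prove both theorems of \cite{FG} without any of these tools. The idea is as follows. Take a set of vertices that is minimal among those on which the independence complex has nonzero second homology. In the subgraph of $G^{bc}$ that it induces, take a longest induced path $v_0,v_1,v_2,\ldots$ The link of $v_0$ cannot be a cone with apex $v_2$, so some vertex is adjacent to $v_0$ and not to $v_2$. This vertex cannot prolong the path, and therefore it closes an induced cycle of length at least~6.

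\smallskip
Section~\ref{pre} fixes the notation and recalls Hochster's Formula. In Section~\ref{cycle} we compute the one homology group of an even cycle's bipartite complement that is needed; the full Betti diagram of this graph can be found in \cite{FG}, and a generalization of its shape in \cite{AGG}. The two theorems are stated and proved in Section~\ref{reg3}.

\section{Preliminaries}\label{pre}

\subsection{Bipartite graphs and their independence complexes}

Throughout, $\K$ is an arbitrary field and $G$ is a finite simple bipartite graph with at least one edge. We fix a bipartition $V=X\sqcup Y$ of its vertex set and call $X$ and $Y$ the {\it sides}. The {\it bipartite complement} $G^{bc}$ has vertex set $V$, and its edges are the pairs of vertices on opposite sides that are not edges of $G$. The usual complement $G^c$ is obtained from $G^{bc}$ by joining any two vertices on the same side. Square brackets denote induced subgraphs and subcomplexes. By a {\it long cycle} we mean an induced cycle of length at least 6.

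\smallskip
Let $\Delta$ be the {\it independence complex} of $G$, whose faces are the subsets of $V$ containing no edge of $G$. Thus $\sigma\subset V$ is a face if and only if every vertex of $\sigma\cap X$ is adjacent in $G^{bc}$ to every vertex of $\sigma\cap Y$. Homology is taken with coefficients in $\K$, and $\Delta[\emptyset]=\{\emptyset\}$.

\smallskip
For $v\in W\subset V$, set
$$
W_v:=\{u\in W\setminus\{v\} : \{u,v\}\notin E(G)\},
$$
so that $\Delta[W_v]$ is the link of $v$ in $\Delta[W]$. The complex $\Delta[W]$ is the union of $\Delta[W\setminus\{v\}]$ and the cone $v*\Delta[W_v]$, which meet in $\Delta[W_v]$. Since the reduced homology of a cone vanishes, the Mayer--Vietoris sequence gives, for every $k\geq 1$, an exact sequence
\begin{equation}\label{MV}
\tH_k(\Delta[W\setminus\{v\}])\longrightarrow \tH_k(\Delta[W])\longrightarrow \tH_{k-1}(\Delta[W_v]).
\end{equation}

\subsection{Betti numbers}

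We regard the vertices of $G$ as variables, and write $\beta_{i,j}$ and $\beta_{i,\mathbf m}$, with $\mathbf m\in\mathbb N^V$, for the graded and multigraded Betti numbers of the ideal $I(G)=(xy:\{x,y\}\in E(G))\subset\K[V]$. One has $\beta_{i,j}=\sum_{|\mathbf m|=j}\beta_{i,\mathbf m}$ and $\reg(I(G))=\max\{j-i:\beta_{i,j}\neq0\}$.

\smallskip
Hochster's Formula \cite[Theorem~(5.1)]{Ho} says that, for $i\geq0$, one has $\beta_{i,\mathbf m}=0$ unless $\mathbf m$ is the indicator vector of a subset $W\subset V$, in which case
\begin{equation}\label{hochster}
\beta_{i,\mathbf m}=\dim_\K\tH_{|W|-i-2}(\Delta[W]).
\end{equation}
In particular,
\begin{equation}\label{reg}
\reg(I(G))=2+\max\{k:\tH_k(\Delta[W])\neq0\text{ for some }W\subset V\}.
\end{equation}

\section{Long cycles in the bipartite complement}\label{cycle}

On the vertex set of a long cycle of $G^{bc}$, the complex $\Delta$ is a triangulated cylinder with a simplex attached at each end. This gives a direct proof of the following part of \cite[Proposition~2.3]{FG}. Working modulo the two simplices is a chain-level version of the known relation between independence complexes of bipartite graphs and suspensions (compare \cite{DK,NR}).

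\begin{proposition}\label{sphere}
If $G^{bc}[W]$ is a cycle of length $t\geq6$, then $\tH_2(\Delta[W])\simeq\K$.
\end{proposition}

\begin{proof}
Number the vertices along the cycle as $v_a$, $a\in\mathbb Z/t\mathbb Z$. The length $t$ is even because $G^{bc}$ is bipartite. Let $D\subset\Delta[W]$ be the disjoint union of the simplices on $W\cap X$ and $W\cap Y$. As $H_2(D)=H_1(D)=0$, we have $\tH_2(\Delta[W])\simeq H_2(\Delta[W],D)$.

A face outside $D$ meets both sides and induces a complete bipartite subgraph of the cycle. The cycle has no vertex of degree greater than 2 and contains no 4-cycle, so these faces are exactly the edges $e_a=[v_a,v_{a+1}]$ and the triangles $f_a=[v_{a-1},v_a,v_{a+1}]$. Modulo $D$ we have $\partial f_a=e_{a-1}+e_a$. Hence $\sum_a c_af_a$ is a relative cycle if and only if $c_{a+1}=-c_a$ for all $a$. Since $t$ is even, the solutions form a space of dimension one. There are no nonzero relative 3-chains, so this space is $H_2(\Delta[W],D)$.
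\end{proof}

\section{Regularity 3 and the first syzygies beyond it}\label{reg3}

The following are Theorems~3.1 and~3.2 of \cite{FG}. There $G$ is assumed to be connected, so that its bipartition is unique. Here connectedness is not needed, and any bipartition may be used.

\begin{theorem}[Fern\'andez-Ramos and Gimenez]\label{characterization}
One has $\reg(I(G))=3$ if and only if $G^c$ has an induced cycle of length at least $4$ and $G^{bc}$ has no induced cycle of length at least $6$.
\end{theorem}

\begin{theorem}[Fern\'andez-Ramos and Gimenez]\label{betti}
Suppose that $\reg(I(G))>3$. Then $G^{bc}$ has an induced cycle of length at least $6$. If $t$ is the least length of such a cycle, then:
\begin{enumerate}
\item\label{b1} $\beta_{i,j}=0$ whenever $i<t-4$ and $j>i+3$;
\item\label{b2} $\beta_{t-4,t}$ is the number of induced $t$-cycles of $G^{bc}$;
\item\label{b3} $\beta_{t-4,j}=0$ whenever $j>t$;
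\item\label{b4} for $\mathbf m\in\mathbb N^V$ with $|\mathbf m|=t$, the number $\beta_{t-4,\mathbf m}$ is $1$ if $\mathbf m$ is the indicator vector of the vertex set of an induced $t$-cycle of $G^{bc}$, and is $0$ otherwise.
\end{enumerate}
\end{theorem}

Proposition~\ref{sphere} produces homology from a cycle. To produce a cycle from homology, we first discard the superfluous vertices.

\begin{definition}
Let $k\geq1$. A set $W\subset V$ is {\it $k$-minimal} if it is minimal under inclusion among the sets with $\tH_k(\Delta[W])\neq0$.
\end{definition}

The next lemma is standard. Its second part is a form of Engstr\"om's fold lemma \cite[Lemma~3.2]{En}, and it is also applied to minimal sets in \cite[Section~3]{FG}. Similar passages from a minimal graph to the link of a vertex are used in \cite{DHS,BJ}.

\begin{lemma}\label{minimal}
Let $W$ be $k$-minimal and let $v\in W$.
\begin{enumerate}
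\item\label{link} $\tH_{k-1}(\Delta[W_v])\neq0$.
\item\label{fold} If $u\in W\setminus\{v\}$ is on the same side as $v$, then some $w\in W$ is adjacent in $G^{bc}$ to $v$ but not to $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the sequence \eqref{MV} the first term is zero and the second is not, so the third is nonzero. For the second claim, note that $u\in W_v$ and that $\Delta[W_v]$, having nonzero reduced homology, is not a cone with apex $u$. Hence $\{u,w\}\in E(G)$ for some $w\in W_v$. This vertex lies on the side opposite to $u$ and $v$, and $\{v,w\}\notin E(G)$, as required.
\end{proof}

\begin{lemma}\label{square}
If $\tH_1(\Delta[W])\neq0$, then $G^c[W]$ has an induced $4$-cycle with two vertices on each side.
\end{lemma}

\begin{proof}
We may assume that $W$ is 1-minimal. It has at least three elements, so two of them, $u$ and $v$, are on the same side. By Lemma~\ref{minimal}(\ref{fold}) there are $u',v'\in W$ such that, in $G^{bc}$, the vertex $u'$ is adjacent to $u$ but not to $v$, and $v'$ is adjacent to $v$ but not to $u$. Then $u,v,v',u'$ is the required cycle.
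\end{proof}

We come to the main step.

\begin{proposition}\label{key}
If $k\geq2$ and $\tH_k(\Delta[W])\neq0$, then $G^{bc}[W]$ has a long cycle of length at most $|W|-2(k-2)$.
\end{proposition}

\begin{proof}
We use induction on $k$. Replacing $W$ by a subset, we may assume that it is $k$-minimal.

\smallskip
Let $k=2$. In this case adjacency will refer to $G^{bc}[W]$, and any long cycle of this graph will do. Pick $v\in W$. By Lemmas~\ref{minimal}(\ref{link}) and~\ref{square}, the set $W_v$ has two vertices on the side opposite to $v$. Both are adjacent to $v$, so there is an induced path with three vertices. Now let
$$
v_0,v_1,\ldots,v_p\qquad(p\geq2)
$$
be a longest induced path in $G^{bc}[W]$. By Lemma~\ref{minimal}(\ref{fold}), some $w\in W$ is adjacent to $v_0$ but not to $v_2$. The only neighbor of $v_0$ on the path is $v_1$, which is adjacent to $v_2$, so $w$ is not on the path. The longer path $w,v_0,\ldots,v_p$ is not induced, so there is a least $a\geq1$ such that $w$ is adjacent to $v_a$. The index $a$ is even because the graph is bipartite, and $a\neq2$. Thus $w,v_0,\ldots,v_a$ is an induced cycle of length $a+2\geq6$.

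\smallskip
Let $k\geq3$. As $\Delta[W]$ is not a simplex, $G[W]$ has an edge. If $v$ is one of its ends, then $|W_v|\leq|W|-2$. By Lemma~\ref{minimal}(\ref{link}) and the induction hypothesis, $G^{bc}[W_v]$ has a long cycle of length at most $|W_v|-2(k-3)\leq|W|-2(k-2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{characterization} and~\ref{betti}]
By \eqref{reg} and Propositions~\ref{sphere} and~\ref{key}, $\reg(I(G))>3$ if and only if $G^{bc}$ has a long cycle.

\smallskip
Suppose that it has none. Then, by \eqref{reg}, $\reg(I(G))=3$ if and only if $\tH_1(\Delta[W])\neq0$ for some $W$. Such a set $W$ gives an induced 4-cycle in $G^c$ by Lemma~\ref{square}. Conversely, if $G^c[W]$ is a cycle of length at least 4, then $\Delta[W]$ is that same polygon and $\tH_1(\Delta[W])\neq0$. This proves Theorem~\ref{characterization}.

\smallskip
Suppose now that $G^{bc}$ has long cycles, the shortest of length $t$. Let $\beta_{i,\mathbf m}\neq0$ with $j:=|\mathbf m|\geq i+4$. By Hochster's Formula, $\mathbf m$ is the indicator vector of a set $W$ of size $j$ with $\tH_{j-i-2}(\Delta[W])\neq0$. By Proposition~\ref{key}, $G^{bc}[W]$ has a long cycle whose length $\ell$ satisfies
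$$
t\ \leq\ \ell\ \leq\ j-2(j-i-4)\ =\ (i+4)-(j-i-4)\ \leq\ i+4 .
$$
Hence $i\geq t-4$, which is item~(\ref{b1}). If $i=t-4$, equality holds throughout, so $j=i+4=t=\ell$. This gives item~(\ref{b3}), and it shows that the cycle passes through all the vertices of $W$, that is, $G^{bc}[W]$ is a $t$-cycle. Conversely, if $G^{bc}[W]$ is a $t$-cycle and $\mathbf m$ is the indicator vector of $W$, then $\beta_{t-4,\mathbf m}=1$ by \eqref{hochster} and Proposition~\ref{sphere}. This proves item~(\ref{b4}), and item~(\ref{b2}) follows by summing over $\mathbf m$.
\end{proof}

\begin{remark}
The graph theory in Proposition~\ref{key} amounts to this: a bipartite graph that has a path with three vertices and no long cycle has two vertices on the same side with nested neighborhoods. Neither this fact nor the device of a longest induced path is claimed as new. The fact also follows from the existence of bisimplicial edges \cite{GG}, that is, of edges $\{x,y\}$ such that every neighbor of $x$ is adjacent to every neighbor of $y$. The simplification with respect to \cite{BJ} is that the weaker fact, which takes a few lines to prove, is enough. Indeed, we argue with one homology group of one induced subcomplex at a time, so we only need a link to be acyclic and need no bound on its regularity. Keeping track of the size of that subcomplex is also what yields Theorem~\ref{betti}.
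\end{remark}

\begin{thebibliography}{99}

\bibitem{AGG}
S.~Asensio, I.~Garc\'ia-Marco and P.~Gimenez,
{\it Generalized Andr\'asfai graphs and special Betti diagrams of edge ideals},
arXiv:2605.11320 (2026).

\bibitem{BJ}
G.~Blekherman and J.~Jung,
{\it Bounds on regularity of quadratic monomial ideals},
J. Combin. Theory Ser. A {\bf 177} (2021), 105296. Numbering as in arXiv:1906.06358.

\bibitem{DK}
K.~Dalili and M.~Kummini,
{\it Dependence of Betti numbers on characteristic},
Comm. Algebra {\bf 42} (2014), 563--570.

\bibitem{DHS}
H.~Dao, C.~Huneke and J.~Schweig,
{\it Bounds on the regularity and projective dimension of ideals associated to graphs},
J. Algebraic Combin. {\bf 38} (2013), 37--55.

\bibitem{EGHP}
D.~Eisenbud, M.~Green, K.~Hulek and S.~Popescu,
{\it Restricting linear syzygies: algebra and geometry},
Compos. Math. {\bf 141} (2005), 1460--1478.

\bibitem{En}
A.~Engstr\"om,
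{\it Complexes of directed trees and independence complexes},
Discrete Math. {\bf 309} (2009), 3299--3309. Numbering as in arXiv:math/0508148.

\bibitem{FG09}
O.~Fern\'andez-Ramos and P.~Gimenez,
{\it First nonlinear syzygies of ideals associated to graphs},
Comm. Algebra {\bf 37} (2009), 1921--1933.

\bibitem{FG}
O.~Fern\'andez-Ramos and P.~Gimenez,
{\it Regularity 3 in edge ideals associated to bipartite graphs},
J. Algebraic Combin. {\bf 39} (2014), 919--937. Numbering as in arXiv:1207.5553.

\bibitem{Fr}
R.~Fr\"oberg,
{\it On Stanley--Reisner rings},
Topics in Algebra, Banach Center Publ. {\bf 26}, Part 2, PWN, Warsaw, 1990, 57--70.

\bibitem{GG}
M.~C.~Golumbic and C.~F.~Goss,
{\it Perfect elimination and chordal bipartite graphs},
J. Graph Theory {\bf 2} (1978), 155--163.

\bibitem{Ho}
M.~Hochster,
{\it Cohen--Macaulay rings, combinatorics, and simplicial complexes},
Ring Theory II, Lecture Notes in Pure and Appl. Math. {\bf 26}, Dekker, New York, 1977, 171--223.

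\bibitem{NR}
U.~Nagel and V.~Reiner,
{\it Betti numbers of monomial ideals and shifted skew shapes},
Electron. J. Combin. {\bf 16} (2009), no.~2, R3.

\bibitem{Vi}
R.~H.~Villarreal,
{\it Cohen--Macaulay graphs},
Manuscripta Math. {\bf 66} (1990), 277--293.

\end{thebibliography}

\end{document}
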